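\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=red]{hyperref}

\newtheorem{lem}{Lemma}
\newtheorem{thrm}{Theorem}
\newtheorem{thrmrestate}{Theorem}
\newtheorem{crl}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\f}{\varphi}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\title[Self-crossings and the Schwarz lemma]{Self-crossings of analytic discs and the Schwarz lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider two analytic discs attached to the unit sphere of $\C^d$, and restrict the multipliers of the Drury--Arveson space to each of them. Mironov proved that if the two resulting algebras are isomorphic, then the boundary self-crossings of the discs agree after a M\"obius change of variable. We give a short self-contained proof. The self-crossings are detected by one application of the Schwarz lemma on a complex line joining two branches of the disc, and $C^1$ regularity suffices. The same estimate and a geometric series give Mironov's first order invariant. We also give a simpler continuum of non-isomorphic algebras with a common triple crossing.
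\end{abstract}

\maketitle

\section{Introduction}

\subsection{The isomorphism problem}
This note concerns the geometric information about a variety that can be recovered from its multiplier algebra. We begin by fixing the setting.

Let $\B_d$ be the open unit ball of $\C^d$, $d < \infty$. The \emph{Drury--Arveson space} $H^2_d$ is the Hilbert space of analytic functions on $\B_d$ with reproducing kernel
\[
\kappa(x,y) = \kappa_y(x) = \frac{1}{1 - \ip{x}{y}}.
\]
Write $\M_d$ for its multiplier algebra. As for any reproducing kernel, a function $\psi$ lies in the closed unit ball of $\M_d$ if and only if
\begin{equation} \label{eq: criterion}
\bigl(1 - \psi(x)\overline{\psi(y)}\bigr)\kappa(x,y) \quad \text{is a positive semidefinite kernel},
\end{equation}
see \cite[Chapter 2]{AM}. In particular $\sup |\psi| \le \|\psi\|_{\M_d}$. We also have
\begin{equation} \label{eq: linear}
\|\ip{\cdot}{p}\|_{\M_d} \le \|p\|, \qquad p \in \C^d.
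\end{equation}
Indeed, for $\|p\| = 1$ the kernel in \eqref{eq: criterion} is $1 + \ip{Qx}{Qy}\kappa(x,y)$, where $Q$ is the orthogonal projection onto $p^\perp$, and products of positive kernels are positive.

A \emph{variety} is the common zero set $V \subset \B_d$ of a family of multipliers. Its algebra $\M_V$ consists of the restrictions to $V$ of the elements of $\M_d$ and carries the quotient norm. This is also the multiplier algebra of $H^2_d|_V$, with the same norm \cite[Proposition 2.6]{DRS}, but our proofs do not use that fact.

\textbf{The isomorphism problem} asks how far $V$ and $\M_V$ determine each other. A general account is given in \cite{SS}. The following results form the background to this note.
\begin{itemize}
\item An isomorphism between the algebras of two irreducible varieties is induced by a biholomorphism \cite{DRS}. A version for discs is proved in \cite[Section 2]{DHS}.
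\item If $V$ comes from a $C^2$ embedding of the closed disc that meets the sphere transversally along its boundary, then $\M_V \cong H^\infty(\D)$ \cite{APV}.
\item This conclusion fails when two boundary points of the disc have the same image \cite[Sections 5 and 6]{DHS}.
\end{itemize}

\subsection{Analytic discs}
We use the terminology of Mironov \cite{Mir}, except that we ask for one derivative on the closed disc instead of two.

\begin{definition}
An \emph{embedding map} is a $C^1$ map $f\colon \overline{\D} \to \C^d$ such that
\begin{itemize}
\item on $\D$, the map $f$ is analytic and injective, and $f'$ has no zeros;
\item $f(\D)$ is a variety in $\B_d$, and $f(\TT) \subset \partial \B_d$.
\end{itemize}
The set $f(\D)$ is then called an \emph{analytic disc attached to the unit sphere}.
\end{definition}

Transferred to $\D$, the algebra of this variety becomes
\[
\M_f = \{\psi \circ f : \psi \in \M_d\}, \qquad \|\f\|_{\M_f} = \inf\{\|\psi\|_{\M_d} : \psi \circ f = \f\}.
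\]
It is a Banach algebra of analytic functions with continuous point evaluations, and it contains the coordinates of $f$. By the closed graph theorem, if $\M_f = \M_g$ as sets, then their norms are equivalent. Here and below $f$ and $g$ may take values in balls of different dimensions.

The following two theorems and their corollary are the main result of \cite{Mir}.

\begin{thrm} \label{thrm: crossings}
Let $f, g$ be embedding maps with $\M_f = \M_g$, and let $\xi, \zeta \in \TT$. Then $f(\xi) = f(\zeta)$ exactly when $g(\xi) = g(\zeta)$.
\end{thrm}

\begin{thrm} \label{thrm: composition}
Let $f, g$ be embedding maps. Every algebra isomorphism $\Phi\colon \M_g \to \M_f$ has the form $\Phi\f = \f \circ \mu$ for an automorphism $\mu$ of $\D$. In that case $\M_f = \M_{g \circ \mu}$, and the norms are equivalent.
\end{thrm}

Since $g \circ \mu$ is again an embedding map, Theorem \ref{thrm: crossings} applies to it.

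\begin{crl} \label{crl: main}
Let $f, g$ be embedding maps whose algebras $\M_f, \M_g$ are isomorphic. Then there is an automorphism $\mu$ of $\D$ such that $f$ and $g \circ \mu$ identify the same pairs of points of $\TT$.
\end{crl}

In \cite{Mir}, Theorem \ref{thrm: crossings} is deduced from a statement about the Hilbert space $H^2_d|_V$. That statement is proved by expanding a $2 \times 2$ kernel determinant to second order, constructing a bounded boundary functional from the resulting estimate, and showing that the functional vanishes. We bypass all three steps. The complex line through two suitably chosen points on the crossing branches stays in the ball over a distance much larger than the distance between the points. By the Schwarz lemma, a bounded analytic function on the ball takes almost the same value at both.

The choice of points is that of \cite[Sections 5 and 6]{DHS} and \cite{Mir}. Applying the Schwarz lemma in a complex tangential direction is an idea from the proof of \v{C}irka's Lindel\"of theorem \cite[Section 8.4]{Rud}; we do not need that theorem itself.

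Theorem \ref{thrm: composition} is obtained in \cite{Mir} by quoting the general theorem of \cite{DRS}. We prove it directly, by condensing known arguments. The outline is that of \cite[Section 2]{DHS}. In place of the description of characters quoted there, which goes back to \cite{DP}, we prove a division lemma. Thus Corollary \ref{crl: main} is derived here from textbook facts alone.

\subsection{The first order invariant and an example}
For an embedding map $f$ put
\[
A_f(\xi) = \ip{\xi f'(\xi)}{f(\xi)}, \qquad \xi \in \TT.
\]
This number is positive (Lemma \ref{lem: transversal}). The next result is \cite[Theorem 3]{Mir}.

\begin{thrm} \label{thrm: ratio}
Let $f, g$ be embedding maps with $\M_f = \M_g$. If $\xi, \zeta \in \TT$ and $f(\xi) = f(\zeta)$, then $A_f(\xi)/A_f(\zeta) = A_g(\xi)/A_g(\zeta)$.
\end{thrm}

The original proof uses the Pick property to show that two pseudohyperbolic metrics are equivalent, as in \cite[Section 6]{DHS}, and then computes the asymptotics of both. We only insert an explicit function into the estimate already obtained for Theorem \ref{thrm: crossings}.

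The results on a single double crossing in \cite[Theorems 4--6]{Mir} follow from Theorems \ref{thrm: crossings}--\ref{thrm: ratio} by short computations, which we do not repeat. For a triple crossing, \cite[Theorem 7]{Mir} constructs a continuum of non-isomorphic algebras from discs in $\B_4$, using a generic choice of a parameter. One of the Blaschke products used there is already enough, and it gives an explicit family in $\B_2$.

\begin{thrm} \label{thrm: example}
For $0 < a < 1$ the formula
\[
f_a(z) = \frac{1}{\sqrt2}\left(z^3, \ \frac{az + az^2 + z^3}{1 + az + az^2}\right)
\]
defines an embedding map which identifies the three cube roots of unity and no other points of $\overline{\D}$. The algebras $\M_{f_a}$ are pairwise non-isomorphic.
\end{thrm}

\subsection{Organization of the paper}
Section \ref{sec: discs} contains the whole proof of the main result: the Schwarz lemma estimate, then Theorem \ref{thrm: crossings}, then Theorem \ref{thrm: composition}. Theorems \ref{thrm: ratio} and \ref{thrm: example} are treated in Section \ref{sec: first order}.

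\section{Analytic discs} \label{sec: discs}

\subsection{Multipliers near a self-crossing}
The first lemma is \cite[Corollary 3.2]{DHS}. We include the usual Hopf lemma argument.

\begin{lem} \label{lem: transversal}
If $f$ is an embedding map and $\xi \in \TT$, then $A_f(\xi) > 0$.
\end{lem}

\begin{proof}
The function $u = \ip{f}{f(\xi)}$ maps $\D$ into $\D$, with $u(\xi) = 1$ and $\xi u'(\xi) = A_f(\xi)$. Since $\Re u(e^{is}\xi)$ is maximal at $s = 0$, we have $\Im A_f(\xi) = 0$. Harnack's inequality gives $1 - \Re u(r\xi) \ge \frac{1-r}{1+r}(1 - \Re u(0))$. Divide by $1 - r$ and let $r \to 1$.
\end{proof}

The key estimate is the following.

\begin{lem} \label{lem: schwarz}
Let $f$ be an embedding map with $f(\xi) = f(\zeta)$, where $\xi, \zeta \in \TT$. For small $t > 0$ put
\[
z_t = \left(1 - \frac{t}{A_f(\xi)}\right)\xi, \qquad w_t = \left(1 - \frac{t}{A_f(\zeta)}\right)\zeta.
\]
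Then $\f(z_t) - \f(w_t) \to 0$ as $t \to 0$, uniformly for $\f$ in bounded subsets of $\M_f$.
\end{lem}

\begin{proof}
Let $p = f(\xi) = f(\zeta)$. By the definition of $A_f$, there are $a, b \in \C^d$ with
\begin{equation} \label{eq: expansion}
f(z_t) = p - ta + o(t), \quad f(w_t) = p - tb + o(t), \quad \ip{a}{p} = \ip{b}{p} = 1.
\end{equation}
Consider the complex line $L_t(s) = (1-s)f(z_t) + sf(w_t)$, and fix $R > 1$. As $\ip{(1-s)a + sb}{p} = 1$ for every $s \in \C$, we get
\[
\|L_t(s)\|^2 = 1 - 2t + o(t) \quad \text{uniformly for } |s| \le R.
\]
So for all small $t$ the disc $|s| \le R$ is mapped by $L_t$ into $\B_d$. For such $t$ and any $\f = \psi \circ f$ with $\psi \in \M_d$, the Schwarz lemma on this disc gives
\[
|\f(w_t) - \f(z_t)| = |\psi(L_t(1)) - \psi(L_t(0))| \le \frac{2}{R}\sup|\psi| \le \frac{2}{R}\|\psi\|_{\M_d}.
\]
Take the infimum over $\psi$. Since $R$ was arbitrary, the lemma follows.
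\end{proof}

\begin{remark}
If $\M_f$ is defined instead as the multiplier algebra of the kernel $k(z,w) = \kappa(f(z), f(w))$, the lemma still needs no extension theorem. By \eqref{eq: expansion}, the four inner products of $k_{z_t}$ and $k_{w_t}$ are all $(1 + o(1))/(2t)$, so $\|k_{z_t} - k_{w_t}\| = o(\|k_{z_t}\|)$. It remains to take norms in the identity $\overline{(\f(z) - \f(w))}\,k_z = (M_\f - \f(w))^*(k_z - k_w)$, where $M_\f$ is multiplication by $\f$.
\end{remark}

\subsection{Proof of Theorem \ref{thrm: crossings}}

\begin{thrmrestate}
Let $f, g$ be embedding maps with $\M_f = \M_g$, and let $\xi, \zeta \in \TT$. Then $f(\xi) = f(\zeta)$ exactly when $g(\xi) = g(\zeta)$.
\end{thrmrestate}

\begin{proof}
Let $f(\xi) = f(\zeta)$. The coordinates of $g$ belong to $\M_f$, so Lemma \ref{lem: schwarz} gives $g(\xi) - g(\zeta) = \lim_{t \to 0}(g(z_t) - g(w_t)) = 0$. The converse holds by symmetry.
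\end{proof}

\subsection{Proof of Theorem \ref{thrm: composition}}
We need the solvability of Gleason's problem in $\M_d$. This is known, see \cite{GRS}. The proof below is the lurking isometry argument of \cite{BTV} and \cite[Chapter 8]{AM}, reduced to the case at hand.

\begin{lem} \label{lem: division}
If $\psi \in \M_d$ and $\lambda \in \B_d$, then $\psi - \psi(\lambda)$ belongs to the ideal $I_\lambda = \sum_{j=1}^d (x_j - \lambda_j)\M_d$.
\end{lem}

\begin{proof}
We may assume that $\psi(\lambda) = 0$ and $\|\psi\|_{\M_d} \le 1$. The standard automorphism $\theta$ of $\B_d$ exchanging $\lambda$ and $0$ satisfies
\[
\theta(x) = \frac{T(\lambda - x)}{1 - \ip{x}{\lambda}}, \qquad
1 - \ip{\theta(x)}{\theta(y)} = \frac{\kappa(x,\lambda)\kappa(\lambda,y)}{\kappa(\lambda,\lambda)\kappa(x,y)},
\]
where $T$ is a linear map \cite[2.2.1 and 2.2.2]{Rud}. By \eqref{eq: linear} the function $1 - \ip{\cdot}{\lambda}$ is invertible in $\M_d$, so the coordinates $\theta_j$ lie in $I_\lambda$. It therefore suffices to write $\psi = \sum \theta_j\psi_j$ with $\psi_j \in \M_d$.

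Let $P$ be the orthogonal projection of $H^2_d$ onto $\kappa_\lambda^\perp$. The multiplication operator $M_\psi$ is a contraction with range in $\kappa_\lambda^\perp$, so $M_\psi M_\psi^* \le P$. Hence the kernel
\[
\ip{(P - M_\psi M_\psi^*)\kappa_y}{\kappa_x} = \bigl(\ip{\theta(x)}{\theta(y)} - \psi(x)\overline{\psi(y)}\bigr)\kappa(x,y)
\]
is positive. Write it as $\ip{e(x)}{e(y)}$, where $e$ takes values in a Hilbert space $E$. Clearing the denominator gives
\[
\ip{\theta(x)}{\theta(y)} + \ip{x}{y}\ip{e(x)}{e(y)} = \psi(x)\overline{\psi(y)} + \ip{e(x)}{e(y)}.
\]
Thus $(\theta(x), x \otimes e(x)) \mapsto (\psi(x), e(x))$ preserves inner products and extends to a linear contraction $U\colon \C^d \oplus (\C^d \otimes E) \to \C \oplus E$.

For $x \in \B_d$ and $c \in \C^d$ consider the equation
\[
U(c, x \otimes v) = (s, v), \qquad (s,v) \in \C \oplus E.
\]
Its second component is a fixed point equation for $v$ with contraction constant at most $\|x\| < 1$. So there is exactly one solution, and it depends linearly on $c$. Let $(\psi_j(x), e_j(x))$ be the solution for the $j$th standard basis vector of $\C^d$. The solution for $c = \theta(x)$ is $(\psi(x), e(x))$, whence $\psi = \sum \theta_j\psi_j$.

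Finally, since $U$ is a contraction, the kernel
\[
1 + \ip{x}{y}\ip{e_j(x)}{e_j(y)} - \psi_j(x)\overline{\psi_j(y)} - \ip{e_j(x)}{e_j(y)}
\]
is positive. Multiplying it by $\kappa(x,y)$ and adding $\ip{e_j(x)}{e_j(y)}$, we see that $\psi_j$ satisfies \eqref{eq: criterion}. Hence $\psi_j \in \M_d$.
\end{proof}

\begin{thrmrestate}
Let $f, g$ be embedding maps. Every algebra isomorphism $\Phi\colon \M_g \to \M_f$ has the form $\Phi\f = \f \circ \mu$ for an automorphism $\mu$ of $\D$. In that case $\M_f = \M_{g \circ \mu}$, and the norms are equivalent.
\end{thrmrestate}

\begin{proof}
Write $g = (g_1, \ldots, g_d)$ and put $G = (\Phi g_1, \ldots, \Phi g_d)$. This analytic map is not constant, because $\Phi$ is injective and fixes the constants. For $z \in \D$ the formula
\[
\chi_z(\psi) = \Phi(\psi \circ g)(z)
\]
defines a character of the Banach algebra $\M_d$, so $\|\chi_z\| = 1$. By \eqref{eq: linear} we get $|\ip{G(z)}{p}| \le \|p\|$ for all $p$, that is, $\|G(z)\| \le 1$. The maximum principle now gives $G(\D) \subset \B_d$.

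The character $\chi_z$ vanishes on $I_{G(z)}$, so Lemma \ref{lem: division} yields
\[
\Phi(\psi \circ g) = \psi \circ G, \qquad \psi \in \M_d.
\]
In particular, every multiplier that vanishes on $g(\D)$ vanishes on $G(\D)$. As $g(\D)$ is a variety, it contains $G(\D)$. Hence $\mu = g^{-1} \circ G$ is a well-defined self-map of $\D$, and $\Phi\f = \f \circ \mu$ for all $\f \in \M_g$.

Since $g\colon \D \to \B_d$ is proper and injective, $\mu$ is continuous. Given $z \in \D$, choose $j$ with $g_j'(\mu(z)) \ne 0$. Near $z$ the map $\mu$ is $G_j$ followed by a local inverse of $g_j$, so $\mu$ is analytic.

In the same way $\Phi^{-1}$ is composition with an analytic self-map $\nu$ of $\D$. Then $g \circ \mu \circ \nu = g$ and $f \circ \nu \circ \mu = f$, so $\nu$ is the inverse of $\mu$. Finally $\M_f = \Phi(\M_g) = \M_{g \circ \mu}$, and the norms are equivalent by the closed graph theorem.
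\end{proof}

This completes the proof of Corollary \ref{crl: main}.

\section{The first order invariant and an example} \label{sec: first order}

\subsection{Proof of Theorem \ref{thrm: ratio}}

\begin{thrmrestate}
Let $f, g$ be embedding maps with $\M_f = \M_g$. If $\xi, \zeta \in \TT$ and $f(\xi) = f(\zeta)$, then $A_f(\xi)/A_f(\zeta) = A_g(\xi)/A_g(\zeta)$.
\end{thrmrestate}

\begin{proof}
By Theorem \ref{thrm: crossings} we may put $u = \ip{g}{g(\xi)} = \ip{g}{g(\zeta)}$, and $\|u\|_{\M_g} \le 1$ by \eqref{eq: linear}. The functions
\[
\f_t = \frac{t}{1 + t - u} = \sum_{n \ge 0} \frac{t\,u^n}{(1+t)^{n+1}}, \qquad t > 0,
\]
have norm at most $1$ in $\M_g$, so they form a bounded subset of $\M_f$. Let $\alpha = A_g(\xi)/A_f(\xi)$ and $\beta = A_g(\zeta)/A_f(\zeta)$. At the points of Lemma \ref{lem: schwarz} we have $u(z_t) = 1 - \alpha t + o(t)$ and $u(w_t) = 1 - \beta t + o(t)$. That lemma therefore gives
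\[
0 = \lim_{t \to 0}\bigl(\f_t(z_t) - \f_t(w_t)\bigr) = \frac{1}{1+\alpha} - \frac{1}{1+\beta},
\]
and $\alpha = \beta$.
\end{proof}

\subsection{Proof of Theorem \ref{thrm: example}}

\begin{thrmrestate}
For $0 < a < 1$ the map $f_a$ is an embedding map which identifies the three cube roots of unity and no other points of $\overline{\D}$. The algebras $\M_{f_a}$ are pairwise non-isomorphic.
\end{thrmrestate}

\begin{proof}
Put $q(z) = 1 + az + az^2$. Then $\sqrt2 f_a(z) = (z^3, B(z))$, where
\[
B(z) = \frac{z^3 q(1/z)}{q(z)} = 1 - \frac{1 - z^3}{q(z)}.
\]
The zeros of $q$ have modulus $a^{-1/2} > 1$, so $B$ is a finite Blaschke product. Thus $f_a(\TT) \subset \partial\B_2$, and $f_a(z) \in \B_2$ exactly when $|z| < 1$. Since $B'(0) = a$, the derivative $f_a'$ has no zeros in $\D$.

All cube roots of unity are sent to $(1,1)/\sqrt2$. Suppose that $f_a(z) = f_a(w)$ with $z \ne w$ and $z^3 \ne 1$. Then $z^3 = w^3$ and $q(z) = q(w)$, which means that $z^2 + zw + w^2 = 0$ and $z + w = -1$. Eliminating $w$ gives $z^2 + z + 1 = 0$, contrary to $z^3 \ne 1$.

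The product of the numbers $(1 - Y)q(z) - (1 - X)$ over the three roots of $z^3 = X$ is symmetric in those roots, so it is a polynomial $S(X,Y)$. As $q$ and $1 - z^3$ have no common zero, $S$ vanishes precisely at the points $(z^3, B(z))$ with $q(z) \ne 0$. Hence $f_a(\D) = \{x \in \B_2 : S(\sqrt2\,x) = 0\}$ is a variety, and $f_a$ is an embedding map.

If $\xi^3 = 1$, then $\xi B'(\xi) = 3/q(\xi)$. With $\omega = e^{2\pi i/3}$ this gives
\[
A_{f_a}(1) = \frac32\left(1 + \frac{1}{1+2a}\right) < \frac32\left(1 + \frac{1}{1-a}\right) = A_{f_a}(\omega) = A_{f_a}(\omega^2).
\]
The ratio $\rho(a)$ of the largest of these three numbers to the smallest is strictly increasing in $a$.

Now let $\M_{f_a} \cong \M_{f_b}$. By Theorems \ref{thrm: crossings} and \ref{thrm: composition}, we have $\M_{f_a} = \M_{f_b \circ \mu}$ for an automorphism $\mu$ permuting $1, \omega, \omega^2$. It preserves their cyclic order, so it agrees with a rotation at three points and is itself a rotation. Therefore $A_{f_b \circ \mu} = A_{f_b} \circ \mu$, and Theorem \ref{thrm: ratio} gives $\rho(a) = \rho(b)$. Hence $a = b$.
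\end{proof}

\begin{thebibliography}{DHS15}

\bibitem[AM02]{AM} J.~Agler and J.~E.~McCarthy, \emph{Pick Interpolation and Hilbert Function Spaces}, Graduate Studies in Mathematics 44, American Mathematical Society, 2002.

\bibitem[APV03]{APV} D.~Alpay, M.~Putinar and V.~Vinnikov, \emph{A Hilbert space approach to bounded analytic extension in the ball}, Commun. Pure Appl. Anal. 2 (2003), 139--145.

\bibitem[BTV01]{BTV} J.~A.~Ball, T.~T.~Trent and V.~Vinnikov, \emph{Interpolation and commutant lifting for multipliers on reproducing kernel Hilbert spaces}, Oper. Theory Adv. Appl. 122, Birkh\"auser, 2001, 89--138.

\bibitem[DHS15]{DHS} K.~R.~Davidson, M.~Hartz and O.~M.~Shalit, \emph{Multipliers of embedded discs}, Complex Anal. Oper. Theory 9 (2015), 287--321, with an erratum in the same volume; arXiv:1307.3204.

\bibitem[DP98]{DP} K.~R.~Davidson and D.~R.~Pitts, \emph{The algebraic structure of non-commutative analytic Toeplitz algebras}, Math. Ann. 311 (1998), 275--303.

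\bibitem[DRS15]{DRS} K.~R.~Davidson, C.~Ramsey and O.~M.~Shalit, \emph{Operator algebras for analytic varieties}, Trans. Amer. Math. Soc. 367 (2015), 1121--1150.

\bibitem[GRS05]{GRS} J.~Gleason, S.~Richter and C.~Sundberg, \emph{On the index of invariant subspaces in spaces of analytic functions of several complex variables}, J. Reine Angew. Math. 587 (2005), 49--76.

\bibitem[Mir26]{Mir} M.~Mironov, \emph{The isomorphism problem for analytic discs with self-crossings on the boundary}, Studia Math., online first (2026), doi:10.4064/sm250910-27-2. Theorem numbers and descriptions of proofs refer to arXiv:2410.16966.

\bibitem[Rud80]{Rud} W.~Rudin, \emph{Function Theory in the Unit Ball of $\C^n$}, Springer, 1980.

\bibitem[SS14]{SS} G.~Salomon and O.~M.~Shalit, \emph{The isomorphism problem for complete Pick algebras: a survey}, arXiv:1412.7817.

\end{thebibliography}

\end{document}
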